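\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Null controllability in moving domains]{Null controllability of the heat equation in moving domains without regularity in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two null controllability results for the Dirichlet heat equation with a bounded potential in a moving domain. The first is an observability inequality whose constant does not depend on how the boundary moves. The time slices are Lipschitz with constant less than $1/\sqrt2$ in fixed charts, their boundaries stay in a thin collar, and no continuity in time is assumed. The second is null controllability from any open set for every continuous motion of such domains, for instance for a $C^1$ domain carried along a Brownian path. Earlier results required the boundary to move with bounded velocity.
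\end{abstract}

\maketitle

\section{Introduction}

We study the controlled heat equation
\begin{equation}\label{eq-heat}
\p_ty-\Delta y+ay=f\quad\text{in } D=\{(x,t)\in\bR^n\times[0,T]:x\in\Omega(t)\},\quad n\ge1,
\end{equation}
with the Dirichlet condition
\begin{equation}\label{eq-bc}
y(\cdot,t)=0\quad\text{on }\p\Omega(t).
\end{equation}
The problem is called null controllable from $\omega$ if every initial state can be driven to $y(\cdot,T)=0$ by some $f\in L^2$ supported in $\omega\times[0,T]$. By duality, this is equivalent to the observability inequality
\begin{equation}\label{eq-obs}
\|u(\cdot,T)\|_{L^2(\Omega(T))}\le M\|u\|_{L^2(\omega\times(0,T))}
\end{equation}
for solutions $u$ of the homogeneous, time-reversed problem. The best constant $M$ is the cost of the control.

For a fixed smooth domain, \eqref{eq-obs} is due to Lebeau and Robbiano \cite{LR} when $a=0$, and to Fursikov and Imanuvilov \cite{FI} for bounded potentials. One can take $M=e^{C/T}$ for small $T$, and this order is sharp \cite{M04}. The regularity of the fixed domain was later lowered. For $a=0$, Apraiz, Escauriaza, Wang and Zhang \cite{AEWZ} treated locally star-shaped Lipschitz domains. These include $C^1$ domains, convex domains, and domains with Lipschitz constant less than $1/2$. See also \cite{BP} for pseudo-cylinders.

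For moving domains, controllability was studied by L\'imaco, Medeiros and Zuazua \cite{LMZ} and by de Menezes, L\'imaco and Medeiros \cite{MLM}. There $\Omega(t)$ is the image of a reference domain under a diffeomorphism which is differentiable in $t$, and the equation is pulled back to a cylinder. The velocity of the boundary then becomes a coefficient. For example, if $\Omega(t)=\Omega_0+\xi(t)$, the operator in $\Omega_0$ is
\begin{equation}\label{eq-drift}
\p_t-\Delta-\xi'(t)\cdot\nabla ,
\end{equation}
and the Carleman parameter has to dominate $\|\xi'\|_{L^\infty}$. Working directly in $D$ does not help, since the boundary term in the Carleman estimate has the right sign only if the boundary moves inward at a speed controlled by the gradient of the weight. As far as we know, every existing result assumes a bounded velocity. It was open how much regularity in time is really needed, and in particular whether \eqref{eq-obs} holds when $\xi$ is only H\"older continuous, or is a Brownian path.

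We show that no regularity in time is needed.

We first specify the solutions, because lateral boundary points of $D$ may be irregular for the Dirichlet problem. We always assume that $D$ is bounded and relatively open in $\bR^n\times[0,T]$, and that $a$ is real with $\|a\|_{L^\infty}\le\Lambda$. Functions on $D$ are extended by zero. For a closed dyadic subinterval $J$ of $[0,T]$, put
\[
O_J=\bigcap_{t\in J}\Omega(t),
\]
which is open since $J$ is compact. For $t_1<t_2$, let $U_k(t_2,t_1)$ be the operator on $L^2(\bR^n)$ obtained by solving the homogeneous Dirichlet problem successively in the cylinders $O_J\times J$ with $|J|=2^{-k}T$, where the state is multiplied by $1_{O_J}$ on entering each cylinder. This is a time-slicing scheme, cf.\ \cite{CNO}. By the maximum principle, for $g\ge0$,
\[
0\le U_k(t_2,t_1)g\le U_{k+1}(t_2,t_1)g\le e^{\Lambda(t_2-t_1)}e^{(t_2-t_1)\Delta}g .
\]
Hence $U_k(t_2,t_1)$ converges strongly to an operator $U(t_2,t_1)$. The solution of \eqref{eq-heat}--\eqref{eq-bc} with initial state $y_0$ is
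\[
y(t)=U(t,0)y_0+\int_0^tU(t,t')f(t')\,dt'.
\]
This is the solution given by the Green function of $D$, or by Brownian motion killed on leaving $D$. It is the usual solution when the lateral boundary is smooth.

\begin{assumption}\label{ass}
There are numbers $\eps\in(0,1/\sqrt3)$ and $r_0\in(0,1]$, a bounded connected open set $G$, a nonempty compact set $K\subset G$, open sets $Z_1,\dots,Z_N$, and unit vectors $\nu_1,\dots,\nu_N$ with the following properties. Writing
\[
\cC_j=\{z\in\bR^n: z\cdot\nu_j>\eps|z|,\ |z|<r_0\},
\]
we have, for all $t\in[0,T]$ and all $j$:
\begin{enumerate}
\item[(a)] $G\subset\Omega(t)\subset K\cup Z_1\cup\dots\cup Z_N$;
\item[(b)] $x+\cC_j\subset\Omega(t)$ if $x\in\Omega(t)$ and $\dist(x,Z_j)<r_0$;
\item[(c)] $x+z\in K$ if $x\in Z_j$, $z\in\cC_j$ and $|z|\ge r_0/8$.
\end{enumerate}
\end{assumption}

Condition (b) says that, in charts independent of $t$, each $\p\Omega(t)$ is a Lipschitz graph with constant $\eps/\sqrt{1-\eps^2}<1/\sqrt2$. Conditions (a) and (c) keep these graphs in a collar which is thin compared with the charts. Inside the collar the boundary may move in any way, and may even jump.

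\begin{theorem}\label{thm-main}
Let $T\le1$, let Assumption \ref{ass} hold, and let $\omega\subset G$ be open and nonempty. Suppose that $\gamma\in(1,2)$ satisfies
\begin{equation}\label{eq-gamma}
(\gamma-1)(1-\eps^2)>2\eps^\gamma,
\end{equation}
and set $p=\gamma/(2-\gamma)$. There is a constant $C$, depending only on $n,\eps,\gamma,r_0,N,G,K,\omega$ and $\Lambda$, for which the following statements are true.
\begin{enumerate}
\item[(A)] If $u_0\in L^2(\Omega(0))$ and $u(t)=U(t,0)u_0$, then
\[
\|u(T)\|_{L^2(\Omega(T))}\le e^{C/T^p}\|u\|_{L^2(\omega\times(0,T))}.
\]
\item[(B)] For every $y_0\in L^2(\Omega(0))$ there is $f\in L^2(\omega\times(0,T))$ such that $\|f\|_{L^2}\le e^{C/T^p}\|y_0\|_{L^2}$ and $y(T)=0$.
\end{enumerate}
\end{theorem}

At $\gamma=2$, condition \eqref{eq-gamma} reads $\eps^2<1/3$, so an admissible $\gamma<2$ always exists. Any given $p>1$ is admissible once $\eps$ is small enough. For a continuous motion the collar condition holds automatically on short time intervals, which leads to our second theorem.

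\begin{theorem}\label{thm-cont}
Let $T>0$ and $L<1/\sqrt2$, and let each $\Omega(t)$ be connected. Suppose that near every point of $\overline D\setminus D$, after a rotation of the space variables, $D$ coincides with $\{x_n>b(x',t),\ 0\le t\le T\}$, where $b$ is continuous and $L$-Lipschitz in $x'$. Let $\mathcal O\subset D$ be open and nonempty. Then for every $y_0\in L^2(\Omega(0))$ there is $f\in L^2(\mathcal O)$ such that $y(T)=0$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\Omega_0$ be a bounded connected $C^1$ domain and let $\Omega(t)=\Omega_0+\xi(t)$, where $\xi:[0,T]\to\bR^n$ is continuous. Then the conclusion of Theorem \ref{thm-cont} holds. Moreover, given a nonempty open set $\omega\Subset\Omega_0$ and $p>1$, there are $\delta_0,C>0$, depending only on $\Omega_0,\omega,p,\Lambda$, such that (A) and (B) hold whenever $T\le1$ and $\sup|\xi|\le\delta_0$.
\end{corollary}

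\begin{remark}
Corollary \ref{cor} applies to every continuous Brownian sample path. For smooth $\xi$, it bounds the cost for the operator \eqref{eq-drift} independently of the size of the drift $\xi'$, provided that its primitive $\xi$ stays small.
\end{remark}

\begin{remark}
We do not reach the exponent $p=1$ of the cylindrical case. The bound $1/\sqrt2$ comes from the Carleman weight and we do not claim that it is sharp. In particular, convex slices with sharp corners, which are allowed in \cite{AEWZ} when the domain is fixed, are not covered.
\end{remark}

The proof rests on the following splitting. For a large speed $V$, we define the core of $D$ by
\begin{equation}\label{eq-core}
E=\big\{(x,t)\in D:\ \dist(x,\Omega(t'))\le V|t-t'|\ \text{ for all }t'\in[0,T]\big\}.
\end{equation}
The core contains space-time cones whose shape does not depend on the motion. In these cones, smallness propagates from $K$ at a cost $e^{CV^\gamma}$, with no use of the boundary condition. The rest of $D$ need not be thin. However, heat found there has outrun a front of speed $V$, or must do so to avoid being absorbed. We turn this observation into dissipation at the rate $cV^2$, which beats the cost because $\gamma<2$.

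The dissipation comes from the weighted energy method of Gaffney \cite{Ga} and Davies \cite{Da}. The new ingredient is the weight \eqref{eq-Psi}, which is built from the past and the future of the domain. In the cones we use a space-time version of the Carleman weight that Li and \v Sver\'ak \cite{LS} introduced for backward uniqueness, and the threshold $1/\sqrt3$ is theirs. The competition between cost and dissipation is the strategy of \cite{LR}, and we conclude by the telescoping argument of \cite{M10,PW}.

Section \ref{sec-core} contains the weighted energy estimate and the geometry of the core. Section \ref{sec-cone} treats propagation of smallness in cones. These are combined in Section \ref{sec-main} to prove Theorem \ref{thm-main}. Theorem \ref{thm-cont} and Corollary \ref{cor} are derived in Section \ref{sec-cont}.

\section{The core and dissipation outside it}\label{sec-core}

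In Sections \ref{sec-core}--\ref{sec-main} the hypotheses of Theorem \ref{thm-main} are in force and $u(t)=U(t,0)u_0$. We write $P=\p_t-\Delta$ and $\|\cdot\|=\|\cdot\|_{L^2(\bR^n)}$. The operators $\nabla$ and $\Delta$ act in the space variables. The positive constants $c,C$ depend only on the quantities listed in the theorem.

By \eqref{eq-gamma} and continuity, we can fix $\eps<\eps_0<\eps_1<1$ such that
\begin{equation}\label{eq-eps}
(\gamma-1)(1-\eps_2^2)>2\eps_1^\gamma,\qquad\text{where }\eps_2:=\eps_1^\gamma\eps_0^{1-\gamma}.
\end{equation}
We set $\kappa=(\eps_0-\eps)/2$. For $V\ge1$, define
\begin{align*}
\rho^-(x,t)&=\sup_{0\le t'\le t}\big(\dist(x,\Omega(t'))-V(t-t')\big),\\
\rho^+(x,t)&=\sup_{t\le t'\le T}\big(\dist(x,\Omega(t'))-V(t'-t)\big).
\end{align*}
Both functions are nonnegative, and the core \eqref{eq-core} is $E=D\cap\{\rho^-=\rho^+=0\}$. Our weight is
\begin{equation}\label{eq-Psi}
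\Psi=\frac V8(\rho^--\rho^+).
\end{equation}
The two main results of this section are as follows.

\begin{proposition}\label{prop-diss}
Let $I=[t_1,t_2]\subset(0,T]$, and let $\theta$ be a positive Lipschitz function on $I$ with $|\theta'|\le\lambda\theta$. Then $v=\theta e^\Psi u$ satisfies
\[
\int_I\|\nabla v\|^2\,dt+\frac{V^2}{16}\iint_{(D\setminus E)\cap\{t\in I\}}v^2
\le(\lambda+\Lambda)\int_I\|v\|^2\,dt+\frac12\|v(t_1)\|^2 .
\]
\end{proposition}

\begin{lemma}\label{lem-cone}
Let $(x,t)\in E$ with $x\in Z_j$. If
\[
z\cdot\nu_j>\eps_0|z|,\qquad |z|<r_0/2,\qquad V|h|\le\kappa|z|,\qquad t+h\in[0,T],
\]
then $(x+z,t+h)\in E$.
\end{lemma}

\subsection{Basic properties of solutions}\label{sec-basic}
The following facts pass from $U_k$ to the limit. For $t_1<t_2<t_3$ we have $U(t_3,t_2)U(t_2,t_1)=U(t_3,t_1)$. The function $u$ vanishes outside $D$ and satisfies
\begin{equation}\label{eq-energy}
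\|u(t_2)\|^2+2\int_{t_1}^{t_2}\|\nabla u\|^2\,dt\le e^{2\Lambda(t_2-t_1)}\|u(t_1)\|^2 .
\end{equation}
For large $k$, a given compact subset of $D$ lies in the relative interior of the union of the cylinders $O_J\times J$. Hence $Pu+au=0$ in $D$. By interior regularity, $u$ is continuous and locally in $W^{2,1}_2$ in $D\cap\{t>0\}$.

Finally, $U(t_2,t_1)^*=\widetilde U(T-t_1,T-t_2)$, where $\widetilde U$ is the family associated with the slices $\Omega(T-t)$ and the potential $a(x,T-t)$. Assumption \ref{ass} is invariant under this reversal of time.

\subsection{Properties of the weight}
By (a) and (c) in Assumption \ref{ass},
\begin{equation}\label{eq-near}
\dist(x,\Omega(t'))\le\dist(x,K)\le r_0/8\qquad\text{for }(x,t)\in D,\ t'\in[0,T].
\end{equation}

\begin{lemma}\label{lem-Psi}
We have $|\Psi|\le V$ in $D$ and $\Psi=0$ in $E$. The function $\Psi$ is Lipschitz on every cylinder $O_J\times J$, and
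\begin{equation}\label{eq-HJ}
\p_t\Psi+|\nabla\Psi|^2\le-\frac{V^2}{16}1_{D\setminus E}\qquad\text{a.e. in }D.
\end{equation}
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{eq-near} and the definitions. The functions $\rho^\pm$ are $1$-Lipschitz in $x$, so $|\nabla\Psi|\le V/4$.

Suppose that $\{x\}\times[t,t+h]\subset D$. Then $\dist(x,\Omega(t'))=0$ for $t'\in[t,t+h]$, and therefore
\[
\rho^-(x,t+h)=\big(\rho^-(x,t)-Vh\big)_+,\qquad
\rho^+(x,t)=\big(\rho^+(x,t+h)-Vh\big)_+ .
\]
Thus $\rho^\pm$ are Lipschitz on $O_J\times J$, and a.e.\ in $D$,
\[
\p_t\rho^-=-V1_{\{\rho^->0\}},\qquad \p_t\rho^+=V1_{\{\rho^+>0\}}.
\]
In $D\setminus E$ at least one of $\rho^\pm$ is positive, so that
\[
\p_t\Psi+|\nabla\Psi|^2\le-\frac{V^2}8+\frac{V^2}{16}=-\frac{V^2}{16}.
\]
On $E$ the locally Lipschitz function $\Psi$ vanishes, so its derivatives vanish a.e.\ there.
\end{proof}

\subsection{Proof of Proposition \ref{prop-diss} and Lemma \ref{lem-cone}}

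\begin{proof}[Proof of Proposition \ref{prop-diss}]
Let $u_k(t)=U_k(t,t_1)u(t_1)$ and $v_k=\theta e^\Psi u_k$. In each cylinder $O_J\times J$ we may test the equation with $\theta^2e^{2\Psi}u_k$, by Lemma \ref{lem-Psi}. Since
\[
\nabla u_k\cdot\nabla(\theta^2e^{2\Psi}u_k)=|\nabla v_k|^2-|\nabla\Psi|^2v_k^2,
\]
we obtain
\[
\frac12\frac d{dt}\|v_k\|^2+\|\nabla v_k\|^2=\int\Big(\frac{\theta'}\theta+\p_t\Psi+|\nabla\Psi|^2-a\Big)v_k^2\,dx .
\]
On entering a new cylinder, $v_k$ is multiplied by an indicator function, which cannot increase $\|v_k\|$. We integrate over $I$ and use \eqref{eq-HJ}. This gives the desired inequality for $v_k$, with $\frac12\|v(t_1)\|^2$ as the last term. As $k\to\infty$ we have $v_k\to v$ in $L^2(\bR^n\times I)$, and the gradient term is lower semicontinuous.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-cone}]
The closed ball $\overline B(z,\kappa|z|)$ lies in $\cC_j$. Indeed, its points $z'$ satisfy $|z'|\le(1+\kappa)|z|<r_0$ and
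\[
z'\cdot\nu_j>(\eps_0-\kappa)|z|\ge\eps(1+\kappa)|z|\ge\eps|z'| .
\]
Fix $t'\in[0,T]$ and let $d=\dist(x,\Omega(t'))$. We have $d\le V|t-t'|$ because $(x,t)\in E$, and $d\le r_0/8$ by \eqref{eq-near}. Choose $x_1\in\overline{\Omega(t')}$ with $|x_1-x|=d$. Since $\cC_j$ is open, (b) extends to $x_1$ by approximation. Hence
\[
\overline B(x_1+z,\kappa|z|)\subset x_1+\cC_j\subset\Omega(t').
\]
For $t'=t+h$ we have $d\le\kappa|z|$, so this ball contains $x+z$, and $(x+z,t+h)\in D$. For general $t'$,
\[
\dist(x+z,\Omega(t'))\le(d-\kappa|z|)_+\le\big(V|t-t'|-V|h|\big)_+\le V|t+h-t'| .
\]
Thus $(x+z,t+h)\in E$.
\end{proof}

\section{Propagation of smallness in a cone}\label{sec-cone}

Here we work with variables $(z,t)\in\bR^n\times\bR$, in which the speed $V$ will be scaled to $1$. Put
\[
r=\Big(|z|^2+\frac{t^2}{(\kappa\eps_0)^2}\Big)^{1/2},\qquad \Sigma=\{z_n>\eps_0r\},
\]
and, for $R>0$,
\[
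\Sigma_R=\Sigma\cap\{|z|<R\},\qquad\Gamma_R=\Sigma_R\cap\{|z|>R/4\}.
\]
Note that
\begin{equation}\label{eq-Sigma}
z_n>\eps_0|z|,\qquad |t|<\kappa|z|,\qquad \tfrac12(|z|+|t|)\le r\le|z|/\eps_0\qquad\text{in }\Sigma .
\end{equation}
The following estimate involves no boundary condition.

\begin{proposition}\label{prop-cone}
There are $c,C>0$, depending only on $n,\eps,\gamma$, with the following property. If $C\le\ell\le R/4$, and $w\in W^{2,1}_{2,\mathrm{loc}}(\Sigma_R)$ satisfies $|Pw|\le R^{-1}|w|$, then
\[
|w(\ell e_n,0)|^2\le Ce^{-c\ell}\iint_{\Sigma_R}e^{-cr}w^2+e^{CR^\gamma}\iint_{\Gamma_R}w^2 .
\]
\end{proposition}

\subsection{A Carleman estimate}
We use the weight
\[
\phi=z_n^\gamma-\eps_1^\gamma r^\gamma .
\]
With $|z|$ in place of $r$, this is the function used in \cite[Proposition 2.3]{LS}. The computation below follows that proof.

\begin{lemma}\label{lem-Carleman}
There is $C$ such that, for $s\ge C$ and every $w\in W^{2,1}_2$ with compact support in $\Sigma\cap\{r>1\}$,
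\[
s^3\iint r^{3\gamma-4}e^{2s\phi}w^2\le C\iint e^{2s\phi}|Pw|^2 .
\]
\end{lemma}

\begin{proof}
\textbf{Step (i)}: Convexity of the weight. Let $g=\gamma\eps_1^\gamma r^{\gamma-2}$. The spatial Hessian of $\phi$ is
\[
\nabla^2\phi=\gamma(\gamma-1)z_n^{\gamma-2}e_n\otimes e_n-g\,\mathrm{Id}+(2-\gamma)g\,\frac{z\otimes z}{r^2}.
\]
Since $z_n\le r$ and $\gamma<2$, it follows that
\begin{equation}\label{eq-Hess}
\nabla^2\phi\ge\gamma(\gamma-1)r^{\gamma-2}e_n\otimes e_n-g\,\mathrm{Id}\ge-g\,\mathrm{Id}.
\end{equation}
Next, $\nabla\phi=\gamma z_n^{\gamma-1}(e_n-\zeta)$, where $|\zeta|\le\eps_1^\gamma(r/z_n)^{\gamma-1}\le\eps_2<1$ in $\Sigma$. So $|\nabla\phi|\ge cr^{\gamma-1}$, and the sine of the angle between $\nabla\phi$ and $e_n$ is at most $\eps_2$. Hence $(\p_n\phi)^2\ge(1-\eps_2^2)|\nabla\phi|^2$. By \eqref{eq-Hess} and \eqref{eq-eps},
\begin{equation}\label{eq-pseudo}
\nabla^2\phi(\nabla\phi,\nabla\phi)-g|\nabla\phi|^2
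\ge\gamma r^{\gamma-2}\big((\gamma-1)(1-\eps_2^2)-2\eps_1^\gamma\big)|\nabla\phi|^2\ge cr^{3\gamma-4}.
\end{equation}

\textbf{Step (ii)}: The commutator. By density we may take $w$ smooth. Put $v=e^{s\phi}w$ and $q=s\p_t\phi+s^2|\nabla\phi|^2$. Then $e^{s\phi}Pw=Sv+Av$, where
\[
Sv=-\Delta v-qv,\qquad Av=\p_tv+2s\nabla\phi\cdot\nabla v+s(\Delta\phi)v .
\]
Integration by parts gives
\[
2\iint Sv\,Av=\iint4s\nabla^2\phi(\nabla v,\nabla v)+\big(\p_tq+2s\nabla\phi\cdot\nabla q-s\Delta^2\phi\big)v^2,
\]
and we have
\[
\p_tq+2s\nabla\phi\cdot\nabla q=4s^3\nabla^2\phi(\nabla\phi,\nabla\phi)+4s^2\nabla\phi\cdot\nabla\p_t\phi+s\p_t^2\phi .
\]
To handle the gradient term, we use \eqref{eq-Hess} and
\begin{align*}
4s\iint g|\nabla v|^2&=4s\iint gv\,Sv+\iint(4sgq+2s\Delta g)v^2\\
&\le\iint|Sv|^2+\iint(4s^2g^2+4sgq+2s\Delta g)v^2 .
\end{align*}
Adding up, we find
\[
\iint e^{2s\phi}|Pw|^2\ge\iint\Big(4s^3\big(\nabla^2\phi(\nabla\phi,\nabla\phi)-g|\nabla\phi|^2\big)+\mathcal{B}\Big)v^2,
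\]
where
\[
\mathcal B=4s^2\big(\nabla\phi\cdot\nabla\p_t\phi-g\p_t\phi-g^2\big)+s\big(\p_t^2\phi-\Delta^2\phi-2\Delta g\big).
\]
The function $\phi$ is homogeneous of degree $\gamma$ in $(z,t)$ and smooth on $\overline\Sigma\setminus\{0\}$. Therefore, for $s\ge1$ and $r\ge1$,
\[
|\mathcal B|\le Cs^2r^{2\gamma-3}\le Cs^2r^{3\gamma-4}.
\]
The lemma now follows from \eqref{eq-pseudo} when $s$ is large.
\end{proof}

\subsection{Proof of Proposition \ref{prop-cone}}
Write $Q_\varrho(z,t)=B_\varrho(z)\times(t-\varrho^2,t+\varrho^2)$. Fix $\eps_0<\eps'<\eps''<\eps_1$. Choose $r_1>1$ so large that $Q_2(z,t)\subset\Sigma$ whenever $z_n\ge\eps'r$ and $r\ge r_1$. Take a cutoff
\[
\chi=\chi_1(z_n/r)\,\chi_2(r)\,\chi_3(|z|/R),
\]
where the factors are smooth with values in $[0,1]$, and
\begin{itemize}
\item $\chi_1=0$ below $\eps'$ and $\chi_1=1$ above $\eps''$;
\item $\chi_2=0$ below $r_1$ and $\chi_2=1$ above $r_1+1$;
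\item $\chi_3=1$ below $1/2$ and $\chi_3=0$ above $3/4$.
\end{itemize}
The derivatives of $\chi$ up to order two are bounded independently of $R$.

We apply Lemma \ref{lem-Carleman} to $\chi w$. On its support we have $r^{3\gamma-4}\ge r^{-1}\ge\eps_0/R$. Thus we can fix $s$, independently of $R$, so that the term $|\chi Pw|^2\le R^{-2}\chi^2w^2$ is absorbed. This leaves
\[
\iint r^{-1}e^{2s\phi}\chi^2w^2\le C\iint_{F_1\cup F_2}e^{2s\phi}(w^2+|\nabla w|^2),
\]
where
\[
F_1=\operatorname{supp}\chi\cap\big(\{z_n\le\eps''r\}\cup\{r\le r_1+1\}\big),\qquad
F_2=\operatorname{supp}\chi\cap\{|z|\ge R/2\}.
\]
Since $\eps''<\eps_1$, we have $\phi\le C-cr$ on $F_1$. On $F_2$ we have $\phi\le R^\gamma$.

For large $R$, the cylinders $Q_2$ centered in $F_1$ lie in $\Sigma_R$, and those centered in $F_2$ lie in $\Gamma_R$. The function $r$ has bounded oscillation on each of them. The Caccioppoli inequality and a covering with bounded overlap therefore give
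\[
\iint r^{-1}e^{2s\phi}\chi^2w^2\le C\iint_{\Sigma_R}e^{-cr}w^2+e^{CR^\gamma}\iint_{\Gamma_R}w^2 .
\]
If $C\le\ell\le R/4$, then on $Q_1(\ell e_n,0)$ we have $\chi=1$, $r\le2\ell$ and $\phi\ge c\ell$. The left-hand side is thus at least $ce^{c\ell}\iint_{Q_1(\ell e_n,0)}w^2$. The interior $L^\infty$ estimate completes the proof. \qed

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

Let $I=[t_0,t_0+\tau]\subset(0,T]$ and let $\bar t$ be its midpoint. We first pass from $\omega$ to $K$, and then from $K$ to the whole moving domain.

\subsection{An interior estimate}
We recall the Carleman estimate of Fursikov and Imanuvilov \cite{FI}, in the form of \cite[Lemma 1.3]{FG} with the second large parameter fixed. Let $G_1$ be a bounded connected smooth open set and let $\omega_1\Subset G_1$ be open and nonempty. There are a constant $C$ and a positive function $\alpha\in C^2(\overline{G_1})$, whose set of maximum points is $\p G_1$, with the following property. If $\tau\le1$, $m\ge C/\tau$, and
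\[
\eta(t)=\frac{m\tau^2}{4(t-t_0)(t_0+\tau-t)},
\]
then every $w\in W^{2,1}_2(G_1\times I)$ vanishing on $\p G_1\times I$ satisfies
\begin{equation}\label{eq-FI}
\iint_{G_1\times I}\eta^3e^{-2\alpha\eta}w^2\le C\iint_{G_1\times I}e^{-2\alpha\eta}|Pw|^2+C\iint_{\omega_1\times I}\eta^3e^{-2\alpha\eta}w^2 .
\end{equation}

\begin{lemma}\label{lem-int}
There are $\delta\in(0,1/2)$ and $C$ such that, with $I'=[\bar t-\delta\tau,\bar t+\delta\tau]$,
\[
\|u\|^2_{L^2(K\times I')}\le e^{Cm}\|u\|^2_{L^2(\omega\times I)}+e^{-m}\|u(t_0)\|^2\qquad\text{for all }m\ge C/\tau .
\]
\end{lemma}

\begin{proof}
Choose $\omega_1\Subset\omega$ and $G_1$ as above with $K\cup\overline{\omega_1}\subset G_1\Subset G$. Fix numbers
\[
\max_K\alpha<\alpha_1<\alpha_2<\max_{\overline{G_1}}\alpha ,
\]
and a function $\chi\in C_c^\infty(G_1)$ equal to $1$ on $\{\alpha\le\alpha_2\}$. Since $\eta\le m/(1-4\delta^2)$ on $I'$, we can fix $\delta$ so that $\alpha\eta\le\alpha_1m$ on $K\times I'$.

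We apply \eqref{eq-FI} to $\chi u$. As $\eta\ge m$ on $I$, the potential is absorbed for large $m$. The terms with derivatives of $\chi$ are supported where $\alpha\eta\ge\alpha_2m$. Also, $\eta^3e^{-2\alpha\eta}$ is bounded. Using \eqref{eq-energy}, we get
\[
e^{-2\alpha_1m}\|u\|^2_{L^2(K\times I')}\le C\|u\|^2_{L^2(\omega\times I)}+Ce^{-2\alpha_2m}\|u(t_0)\|^2 .
\]
It remains to replace $m$ by a constant multiple of itself.
\end{proof}

\subsection{From $K$ to the moving domain}

\begin{proposition}\label{prop-main}
With $I'$ as in Lemma \ref{lem-int}, for all $V\ge C/\tau$ we have
\[
\|u(t_0+\tau)\|^2\le e^{CV^\gamma}\Big(\|u\|^2_{L^2(K\times I')}+e^{-c\tau V^2}\|u(t_0)\|^2\Big).
\]
\end{proposition}

\begin{proof}
Let $\ell\ge1$ and $c_1>0$ be constants to be chosen, and put
\[
\lambda=c_1V^2,\qquad\theta(t)=e^{-\lambda|t-\bar t|},\qquad v=\theta e^\Psi u .
\]
Write $E'=E\cap\{t\in I'\}$ and $I''=[\bar t-\delta\tau/2,\bar t+\delta\tau/2]$. We denote by $\mathcal R$ any quantity bounded by
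\[
e^{CV^\gamma}\Big(\|u\|^2_{L^2(K\times I')}+e^{-\lambda\delta\tau}\|u(t_0)\|^2\Big).
\]

\textbf{Step (i)}: A pointwise bound. Let $(x,t)\in E$ with $x\in Z_j$ and $t\in I''$. Take an orthogonal matrix $\mathsf O$ with $\mathsf Oe_n=\nu_j$, and set
\[
w(z,h)=u\big(x+V^{-1}\mathsf Oz,\ t+V^{-2}h\big),\qquad R=r_0V/2 .
\]
By \eqref{eq-Sigma}, we have $V^{-2}|h|\le1/V\le\delta\tau/2$ on $\Sigma_R$. Hence \eqref{eq-Sigma} and Lemma \ref{lem-cone} show that this change of variables maps $\Sigma_R$ into $E'$. By Assumption \ref{ass}(c), it maps $\Gamma_R$ into $K\times I'$.

For large $V$ we have $|Pw|\le\Lambda V^{-2}|w|\le R^{-1}|w|$ and $\ell\le R/4$. If $\ell$ is large, Proposition \ref{prop-cone} yields
\begin{equation}\label{eq-point}
\begin{split}
|u(x+\ell\nu_j/V,t)|^2&\le Ce^{-c\ell}V^{n+2}\iint_{E'}e^{-c_0(V|x-x'|+V^2|t-t'|)}u(x',t')^2\,dx'dt'\\
&\quad+e^{CV^\gamma}\|u\|^2_{L^2(K\times I')}.
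\end{split}
\end{equation}
Here $c_0,c,C>0$ do not depend on $\ell$. The point $(x+\ell\nu_j/V,t)$ belongs to $E$, so $v=\theta u$ there.

\textbf{Step (ii)}: The estimate in the core. Assume $c_1\le c_0/4$. Then
\[
\theta(t)^2\le\theta(t')^2e^{c_0V^2|t-t'|/2}.
\]
We multiply \eqref{eq-point} by $\theta(t)^2$ and integrate over $E_j:=E\cap(Z_j\times I'')$. Since $v=\theta u$ on $E$, and $|D|\le C$ by \eqref{eq-near}, Fubini's theorem gives
\[
\iint_{E_j}v(x+\ell\nu_j/V,t)^2\,dxdt\le Ce^{-c\ell}\iint_{E'}v^2+\mathcal R .
\]
For a.e.\ $t$ we have $v(t)\in H^1(\bR^n)$, and so $\|v(\cdot+\ell\nu_j/V,t)-v(\cdot,t)\|\le(\ell/V)\|\nabla v(t)\|$. Consequently,
\[
\iint_{E_j}v^2\le Ce^{-c\ell}\iint_{E'}v^2+\frac{2\ell^2}{V^2}\int_{I'}\|\nabla v\|^2\,dt+\mathcal R .
\]

By Assumption \ref{ass}(a), $E'$ is covered by the sets $E_j$, the set $K\times I'$, and the part of $E'$ where $t\notin I''$. On the last part, $\theta^2\le e^{-\lambda\delta\tau}$. In view of \eqref{eq-energy}, the last two parts contribute at most $\mathcal R$ to $\iint_{E'}v^2$. We sum over $j$ and fix $\ell$ so large that $NCe^{-c\ell}\le1/2$. After absorption,
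\begin{equation}\label{eq-inE}
\iint_{E'}v^2\le\frac C{V^2}\int_{I'}\|\nabla v\|^2\,dt+\mathcal R .
\end{equation}
The constant in front of the gradient term does not depend on $c_1$.

\textbf{Step (iii)}: Adding the dissipation. We apply Proposition \ref{prop-diss} on $I'$. By Lemma \ref{lem-Psi} and \eqref{eq-energy}, the initial term satisfies
\[
\|v(\bar t-\delta\tau)\|^2\le Ce^{2V}e^{-2\lambda\delta\tau}\|u(t_0)\|^2\le\mathcal R .
\]
Together with \eqref{eq-inE}, this gives
\begin{align*}
\int_{I'}\|v\|^2\,dt
&\le\frac C{V^2}\Big(\int_{I'}\|\nabla v\|^2\,dt+\frac{V^2}{16}\iint_{(D\setminus E)\cap\{t\in I'\}}v^2\Big)+\mathcal R\\
&\le C\Big(c_1+\frac\Lambda{V^2}\Big)\int_{I'}\|v\|^2\,dt+\mathcal R .
\end{align*}
We fix $c_1$ small. For large $V$ the first term is absorbed, and $\int_{I'}\|v\|^2\,dt\le\mathcal R$.

Finally, $1/\lambda\le\delta\tau$ when $V\ge C/\tau$. For $|t-\bar t|\le1/\lambda$, we have by \eqref{eq-energy} and Lemma \ref{lem-Psi}
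\[
\|u(t_0+\tau)\|^2\le C\|u(t)\|^2\le Ce^{2V}\|v(t)\|^2 .
\]
Averaging over these $t$ proves the proposition.
\end{proof}

\subsection{Choice of the speed and telescoping}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\sigma\ge C_*\tau^{-p}$, where $C_*$ is large, and choose $V=\sigma^{1/\gamma}$. Since $2/\gamma=1+1/p$ and $p/\gamma>1$,
\[
V\ge C_*^{1/\gamma}/\tau,\qquad\tau V^2=\tau\sigma^{1+1/p}\ge C_*^{1/p}\sigma .
\]
For $C_*$ large enough, Proposition \ref{prop-main} therefore gives
\[
\|u(t_0+\tau)\|^2\le e^{C\sigma}\|u\|^2_{L^2(K\times I')}+\tfrac12e^{-\sigma}\|u(t_0)\|^2 .
\]
We insert Lemma \ref{lem-int} with $m=(C+2)\sigma$. This yields a constant $C_1\ge1$ such that
\begin{equation}\label{eq-interp}
\|u(t_0+\tau)\|^2\le e^{C_1\sigma}\|u\|^2_{L^2(\omega\times I)}+e^{-\sigma}\|u(t_0)\|^2\qquad\text{for all }\sigma\ge C_1\tau^{-p}.
\end{equation}

Set
\[
\beta=(1+1/C_1)^{-1/p},\qquad T_k=\beta^kT,\qquad\sigma_k=C_1(T_k-T_{k+1})^{-p},
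\]
so that $C_1\sigma_{k+1}=(C_1+1)\sigma_k$. Applying \eqref{eq-interp} on $[T_{k+1},T_k]$ with $\sigma=\sigma_k$, we obtain
\[
e^{-C_1\sigma_k}\|u(T_k)\|^2-e^{-C_1\sigma_{k+1}}\|u(T_{k+1})\|^2\le\|u\|^2_{L^2(\omega\times(T_{k+1},T_k))}.
\]
We sum over $k\ge0$. The norms $\|u(T_k)\|$ are bounded, $\sigma_k\to\infty$, and $\sigma_0=CT^{-p}$. This proves (A).

For (B), we apply (A) to the time-reversed problem of Section \ref{sec-basic}. For $g\in L^2(\bR^n)$, it gives
\[
\|U(T,0)^*g\|\le e^{C/T^p}\|U(T,\cdot)^*g\|_{L^2(\omega\times(0,T))}.
\]
Thus $U(T,\cdot)^*g|_{\omega\times(0,T)}\mapsto-\langle y_0,U(T,0)^*g\rangle$ is a well-defined linear functional of norm at most $e^{C/T^p}\|y_0\|$. By the Hahn--Banach and Riesz theorems, it is represented by some $f\in L^2(\omega\times(0,T))$ with the same bound. For this control, $\langle y(T),g\rangle=0$ for every $g$, so $y(T)=0$.
\end{proof}

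\section{Continuous motions}\label{sec-cont}

\begin{proof}[Proof of Theorem \ref{thm-cont}]
Choose $t_*\in(0,T)$ and a ball $\omega$ with $\overline\omega\times\{t_*\}\subset\mathcal O$. We show that Assumption \ref{ass} holds for $t$ near $t_*$. Since $L<1/\sqrt2$, we can fix $\eps$ with
\[
\frac L{\sqrt{1+L^2}}<\eps<\frac1{\sqrt3}.
\]
Then $z\ne0$ and $z_n\ge\eps|z|$ imply $z_n>L|z'|$.

Let $F=\{x:(x,t_*)\in\overline D\}$. The set $F\setminus\Omega(t_*)$ is compact. Hence there is $r_0\in(0,1]$ such that, for each $\bar x\in F\setminus\Omega(t_*)$, one of the graph representations is valid for $|x-\bar x|<4r_0$ and $|t-t_*|<r_0$. Let $\nu$ be the vertical direction of that representation. The point $\bar x$ lies on the graph at time $t_*$, so the compact cap
\[
\bar x+\{z: z\cdot\nu\ge\eps|z|,\ r_0/8\le|z|\le r_0\}
\]
is contained in $\Omega(t_*)$. There is thus an open ball $Z$, centered at $\bar x$ and of radius at most $r_0$, such that the corresponding caps with vertices in $\overline Z$ are all contained in $\Omega(t_*)$.

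Finitely many of these balls, $Z_1,\dots,Z_N$, cover $F\setminus\Omega(t_*)$. Let $\nu_1,\dots,\nu_N$ be their directions. Choose a compact set $K\subset\Omega(t_*)$ whose interior contains $\overline\omega$, the set $F\setminus\bigcup_jZ_j$, and all the caps with vertices in the $\overline{Z_j}$. Since $\Omega(t_*)$ is connected, there is a connected open set $G$ with $K\subset G\Subset\Omega(t_*)$.

Condition (c) holds by construction. Condition (b) holds for $|t-t_*|<r_0$ by the graph representation. For $t$ near $t_*$ we have $G\subset\Omega(t)$, because $D$ is open. Finally, the open set $\operatorname{int}K\cup\bigcup_jZ_j$ contains $F$. By compactness of $\overline D$, it contains $\Omega(t)$ for $t$ near $t_*$. This gives (a).

Now take a dyadic interval $J$ close to $t_*$, with $|J|\le1$ and $\omega\times J\subset\mathcal O$, on which Assumption \ref{ass} holds. Within $J$, the operators $U$ of $D$ coincide with those of $D\cap\{t\in J\}$. We let the solution evolve freely before $J$, drive it to zero during $J$ by Theorem \ref{thm-main}(B), and take $f=0$ afterwards.
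\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A $C^1$ boundary is locally a graph with arbitrarily small Lipschitz constant, so Theorem \ref{thm-cont} applies.

For the uniform bound, put $\gamma=2p/(p+1)$ and take $\eps\in(0,1/\sqrt3)$ so small that \eqref{eq-gamma} holds. Carry out the construction in the preceding proof for the fixed domain $\Omega_0$, using charts with $L/\sqrt{1+L^2}<\eps$. It gives
\[
\overline G\subset\Omega_0,\qquad\overline{\Omega_0}\subset\operatorname{int}K\cup\bigcup_jZ_j .
\]
Both inclusions persist when $\Omega_0$ is translated by a vector of length at most $\delta_0$, provided that $\delta_0$ is small. If also $\delta_0\le r_0$, then (b) persists too, since it involves only points within distance $3r_0$ of the centers of the charts, and the charts have radius $4r_0$. Hence Assumption \ref{ass} holds with the same data for every $\xi$ with $\sup|\xi|\le\delta_0$. Theorem \ref{thm-main} gives the result.
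\end{proof}

\end{document}
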